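\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\K}{\Bbbk}
\newcommand{\iso}{\cong}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\cone}[1]{\mathrm{C}(#1)}
\newcommand{\FM}[1]{\Phi_{#1}}
\newcommand{\fun}[1]{\mathsf{#1}}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\rd}{\mathbf{R}}
\newcommand{\ld}{\mathbf{L}}
\newcommand{\so}{\mathcal{O}}
\newcommand{\sod}{\mathcal{O}_\Delta}
\newcommand{\ke}{\mathcal{E}}
\newcommand{\kf}{\mathcal{F}}
\newcommand{\kg}{\mathcal{G}}
\newcommand{\kh}{\mathcal{H}}
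\newcommand{\ki}{\mathcal{I}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\km}{\mathcal{M}}
\newcommand{\kv}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}

\begin{document}

\title{Fourier--Mukai kernels are either unique or wild}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, over any field, kernels of Fourier--Mukai functors between two smooth projective varieties are always unique if and only if one of the varieties is a point or a curve of genus zero. For every other pair, over an algebraically closed field, we find functors whose kernels are classified exactly by the representations of any given Kronecker quiver with any given dimension vector. In particular, the number of kernels of a functor can be any positive integer, and it can be infinite.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_1$ and $X_2$ be smooth projective varieties over a field $\K$, and let $p_i\colon X_1\times X_2\to X_i$ be the projections. An object $\ke\in\Db(X_1\times X_2)$ defines the \emph{Fourier--Mukai functor}
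\[
\FM{\ke}:=\rd(p_2)_*(\ke\otimes^{\ld}p_1^*(-))\colon\Db(X_1)\longrightarrow\Db(X_2),
\]
and $\ke$ is a \emph{kernel} of every exact functor isomorphic to $\FM{\ke}$. Two questions measure how much is lost in passing from the kernel to the functor:
\begin{itemize}
\item[(Q1)] {\it For which $X_1$ and $X_2$ does every Fourier--Mukai functor have only one kernel, up to isomorphism?}
\item[(Q2)] {\it In the remaining cases, what can the set of kernels of a functor be?}
\end{itemize}

\medskip

Nothing is lost at the level of dg categories, by the work of To\"en \cite{To}. For triangulated categories, Orlov \cite{Or} proved that a fully faithful functor has exactly one kernel, and uniqueness was obtained under weaker vanishing assumptions in \cite{CS1,Ge}. A general exact functor may have no kernel at all (see \cite{RVN} and, for functors between $\Db(\PP^1)$ and $\Db(\PP^2)$, \cite{CO}).

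The closest work to ours is that of Canonaco and Stellari \cite{CS2}. Over an algebraically closed field, they proved that kernels are unique if $X_1$ or $X_2$ is a point or $\PP^1$, and they found a functor with two non-isomorphic kernels when $X_1=X_2$ is an elliptic curve. They also showed that, over any field, two kernels of the same functor have isomorphic cohomology sheaves \cite[Thm.\ 1.2]{CS2}. Extending their example to all curves of positive genus is \cite[Problem 4.4]{CS3}.

\medskip

Our main result says that there are no further cases of uniqueness, and that for all other pairs the set of kernels can be very large.

\begin{thm}\label{thm:main1}
Let $X_1$ and $X_2$ be smooth projective varieties over an algebraically closed field $\K$, neither of which is a point or $\PP^1$, and set $d:=\dim(X_1\times X_2)$. For every $r\ge1$ there are coherent sheaves $\kf$ and $\kg$ on $X_1\times X_2$ with the following property. For all $m,n\ge0$, the set of isomorphism classes of all kernels of the functor
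\[
\FM{\kf[1]}^{\oplus m}\oplus\FM{\kg[d]}^{\oplus n}\colon\Db(X_1)\longrightarrow\Db(X_2)
\]
is in bijection with the set of orbits
\[
\Hom(\K^m,\K^n)^{\oplus r}\big/\big(\GL_m(\K)\times\GL_n(\K)\big).
\]
The bijection is given by taking cones of the elements of $\Hom(\kf^{\oplus m},\kg^{\oplus n}[d])\iso\Hom(\K^m,\K^n)^{\oplus r}$.
\end{thm}

These orbits are the isomorphism classes of representations of dimension $(m,n)$ of the Kronecker quiver with $r$ arrows. Thus, for each such pair of varieties and in every characteristic:
\begin{itemize}
\item for every $N\ge1$ some functor has exactly $N$ kernels (take $r=1$ and $m=n=N-1$);
\item for every $N\ge1$ the indecomposable kernels of some functor are parametrized by $\PP^N(\K)$ (take $r=N+1$ and $m=n=1$);
\item the classification of kernels is a wild problem: for $r=3$ and $m=n$ it contains the classification of pairs of $n\times n$ matrices up to simultaneous conjugation.
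\end{itemize}
For these functors, every complex with the correct cohomology sheaves is a kernel, so the necessary condition of \cite[Thm.\ 1.2]{CS2} is also sufficient.

\medskip

By descent we obtain a complete answer to (Q1), which in particular solves \cite[Problem 4.4]{CS3}.

\begin{thm}\label{thm:main2}
For smooth projective varieties $X_1$ and $X_2$ over an arbitrary field $\K$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] every Fourier--Mukai functor $\Db(X_1)\to\Db(X_2)$ has a unique kernel;
\item[\rm(ii)] the number of kernels of such a functor is bounded by a constant depending only on $X_1$ and $X_2$;
\item[\rm(iii)] $X_1$ or $X_2$ is a point or a curve of genus $0$.
\end{itemize}
If these conditions fail and $\K$ is infinite, then some functor has infinitely many kernels.
\end{thm}

The last assertion cannot hold over a finite field, where there are only finitely many bounded complexes with given cohomology sheaves. We do not treat singular varieties.

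\medskip

In Section \ref{sec:box} we reduce Theorem \ref{thm:main1} to finding morphisms on $X_1\times X_2$ which do not factor through the cone of a map between sums of box products. The reduction uses the technique of ghost maps (see \cite{Ch,Ro}). If both varieties have dimension at least $2$, such morphisms exist for local reasons, as in Rouquier's lower bound for the dimension of a derived category \cite{Ro}. If one of them is a curve, the problem is global. In Section \ref{sec:curves} we adapt the Harder--Narasimhan argument by which Olander \cite{Ol} computed the diagonal dimension of a curve. To use it for two unrelated varieties we need correspondences which respect the ordering of slopes, and these are constructed in Section \ref{sec:exist}. The proofs are completed in Section \ref{sec:proofs}.

\medskip

\noindent{\bf Notation.} Varieties are smooth, projective and geometrically connected over $\K$. The field is algebraically closed in Sections \ref{subsec:surf}, \ref{sec:curves}, \ref{sec:exist} and \ref{subsec:closed}, and arbitrary elsewhere. Functors are $\K$-linear, isomorphisms of exact functors are compatible with shifts, and kernels are counted up to isomorphism. We set $Z:=X_1\times X_2$ and $d:=\dim Z$. We write $\fun{S}:=(-)\otimes\omega_Z[d]$ for the Serre functor, $\cone{f}$ for the cone of $f$, and $A^\vee$ for the derived dual of $A$. Sheaves on closed subvarieties are identified with their direct images.

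\section{Box products and the set of kernels}\label{sec:box}

Let $\cat{P}\subset\Db(Z)$ be the full subcategory of finite direct sums of objects $A\boxtimes B$, with $A\in\Db(X_1)$ and $B\in\Db(X_2)$. We call a morphism of $\Db(Z)$ \emph{elementary} if it factors through the cone of a morphism of $\cat{P}$. Elementary morphisms form a two-sided ideal, which contains all morphisms factoring through an object of $\cat{P}$.

\subsection{A splitting criterion}
We will use kernels $G$ in the unbounded category $\mathrm{D}(\cat{Qcoh}(Z))$, in which the objects of $\Db(Z)$ are compact. For $A\in\Db(X_1)$, $B\in\Db(X_2)$ and $\ke'\in\Db(Z)$, adjunction and Grothendieck duality \cite{Ne} give natural isomorphisms
\begin{align}
\Hom(B,\FM{G}(A))&\iso\Hom(A^\vee\boxtimes B,G),\label{eq:adj}\\
\Hom(G,\fun{S}\ke')&\iso\Hom(\ke',G)^\vee.\label{eq:serre}
\end{align}

\begin{prop}\label{prop:split}
Let $\ke,\ke'\in\Db(Z)$ be such that every elementary morphism $\ke'\to\ke$ is zero. Then $\FM{\cone{\alpha}}\iso\FM{\ke[1]}\oplus\FM{\fun{S}\ke'}$ for every $\alpha\colon\ke\to\fun{S}\ke'$.
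\end{prop}

\begin{proof}
Let $Q$ be the direct sum of the sources of all morphisms $P\to\ke$, where $P$ runs through representatives of the isomorphism classes of $\cat{P}$. In the distinguished triangle
\[
Q\longrightarrow\ke\xrightarrow{\ \gamma\ }G\longrightarrow Q[1]
\]
the morphism $\gamma$ kills every morphism from an object of $\cat{P}$ to $\ke$.

We claim that $u\colon\ke'\to\ke$ is zero if $\gamma u$ factors as $\ke'\to P\to G$ with $P\in\cat{P}$. By compactness, $P\to G\to Q[1]$ factors through $Q_0[1]$ for a finite subsum $Q_0$ of $Q$. Form a triangle $Q_0\to M\to P\to Q_0[1]$, together with a morphism from it to the triangle above. The composition $\ke'\to P\to Q_0[1]$ vanishes, because $Q_0[1]\to Q[1]$ is a split monomorphism. Hence $\ke'\to P$ lifts to $M$, and we get an elementary morphism $u'\colon\ke'\to M\to\ke$ with $\gamma u'=\gamma u$. The difference $u-u'$ factors through $Q$, hence through a finite subsum. So $u$ is elementary, and the claim follows.

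By the claim, the functional $\alpha$ on $\Hom(\ke',\ke)$ extends along $\gamma$ to a functional on $\Hom(\ke',G)$ which vanishes on the subspace of morphisms factoring through $\cat{P}$. By \eqref{eq:serre}, this is a morphism $\beta\colon G\to\fun{S}\ke'$ such that $\alpha=\beta\gamma$, and which kills every morphism from an object of $\cat{P}$ to $G$. Complete $(\id_\ke,\beta)$ to a morphism of triangles by $\psi\colon\cone{\gamma}\to\cone{\alpha}$, and let $\rho\colon\cone{\gamma}\to\ke[1]$ be the canonical morphism.

Fix $A\in\Db(X_1)$. Applying \eqref{eq:adj} with $B=\FM{\ke}(A)$, we find $\FM{\gamma}(A)=0$. Thus $\FM{\rho}(A)$ has a section $\sigma_A$. Moreover:
\begin{itemize}
\item[$(*)$] if $B\in\Db(X_2)$ and $b\colon B\to\FM{\cone{\gamma}}(A)$ is killed by $\FM{\rho}(A)$, then it is killed by $\FM{\psi}(A)$.
\end{itemize}
Indeed, $b$ lifts to a morphism $B\to\FM{G}(A)$, and $\FM{\beta}(A)$ kills this lift by \eqref{eq:adj}.

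It follows that $s_A:=\FM{\psi}(A)\circ\sigma_A$ does not depend on $\sigma_A$. In particular, it is compatible with shifts. It is natural in $A$: for $f\colon A'\to A$, apply $(*)$ to $\FM{\cone{\gamma}}(f)\circ\sigma_{A'}-\sigma_A\circ\FM{\ke[1]}(f)$. So $s$ is a section of $\FM{\cone{\alpha}}\to\FM{\ke[1]}$. Together with $\FM{\fun{S}\ke'}\to\FM{\cone{\alpha}}$, it gives the required isomorphism.
\end{proof}

\subsection{Kronecker pairs}
A \emph{Kronecker pair of width $r$} on $Z$ is a pair $(\kk',\kk)$ of coherent sheaves such that
\[
\End(\kk')=\End(\kk)=\K,\qquad\dim\Hom(\kk',\kk)=r,
\]
and every elementary morphism $\kk'\to\kk$ is zero. This notion is symmetric in $X_1$ and $X_2$.

\begin{prop}\label{prop:kron}
If $d\ge2$ and $(\kk',\kk)$ is a Kronecker pair of width $r$, then the conclusion of Theorem \ref{thm:main1} holds for $\kf:=\kk$ and $\kg:=\kk'\otimes\omega_Z$.
\end{prop}

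\begin{proof}
Serre duality gives $\Hom(\kf,\kg[d])\iso\K^r$. By Proposition \ref{prop:split}, applied to $\ke=\kk^{\oplus m}$ and $\ke'=\kk'^{\oplus n}$, the cone of any $\alpha\colon\kf^{\oplus m}\to\kg^{\oplus n}[d]$ is a kernel of the functor in question.

Conversely, by \cite[Thm.\ 1.2]{CS2}, the cohomology of any kernel consists of $\kg^{\oplus n}$ in degree $-d$ and $\kf^{\oplus m}$ in degree $-1$. Its truncation triangle exhibits it as some $\cone{\alpha}$. Truncation triangles are functorial, so $\cone{\alpha}\iso\cone{\alpha'}$ if and only if $\alpha$ and $\alpha'$ lie in the same orbit of $\mathrm{Aut}(\kf^{\oplus m})\times\mathrm{Aut}(\kg^{\oplus n})=\GL_m(\K)\times\GL_n(\K)$.
\end{proof}

\subsection{Varieties of dimension at least two}\label{subsec:surf}
From here until Section \ref{subsec:any}, $\K$ is algebraically closed.

\begin{prop}\label{prop:surf}
If $\dim X_1\ge2$ and $\dim X_2\ge2$, then there are Kronecker pairs of every width $r\ge1$ on $Z$.
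\end{prop}

\begin{proof}
Let $S\subset Z$ be a smooth connected surface cut out by general very ample divisors. If $H_i$ is ample on $X_i$, then $(p_i^*H_i)^2\cdot S>0$, so $p_i|_S$ is generically finite onto its image. Choose a line bundle $L$ on $S$ with $h^0(L)\ge r$, and let $\ki$ be the ideal of $h^0(L)-r$ general points of $S$. Set $\kk':=\so_S$ and $\kk:=L\otimes\ki$. Only the condition on elementary morphisms needs a proof.

Suppose that $0\ne u\colon\kk'\to\kk$ factors through the cone of a morphism $P_1\to P_0$ of $\cat{P}$. Choose a closed point $z=(x_1,x_2)\in S$ near which $u$ is an isomorphism, both $p_i|_S$ are quasi-finite, and $\ld(p_2|_S)^*B$ has free cohomology sheaves for each of the finitely many $A\boxtimes B$ occurring in $P_0$ and $P_1$. Let $R:=\so_{S,z}$ and consider
\[
\iota:=(x_1,p_2)\colon\mathrm{Spec}\,R\longrightarrow Z,
\]
whose first component is constant. By quasi-finiteness, $\iota^{-1}(S)$ consists of the closed point. Hence $N:=\ld\iota^*\kk$ is a nonzero bounded complex with cohomology of finite length.

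Each $\ld\iota^*P_i$ is a finite direct sum of shifts of $R$. So the cone of $\ld\iota^*P_1\to\ld\iota^*P_0$ is a finite direct sum of complexes $G_a$ of free modules, each concentrated in two consecutive degrees. Since $\ld\iota^*u$ is invertible, $N$ is a direct summand of $\bigoplus G_a$.

Let $j$ be minimal with $H^j(N)\ne0$. A nonzero socle element of $H^j(N)$ gives a morphism $\K[-j]\to N$ which is nonzero on $H^j$. So for some $a$ there is a morphism $\K[-j]\to G_a$ which is nonzero on $H^j$. Then $G_a$ lives in degrees $\ge j-1$. But $\Ext^i_R(\K,R)=0$ for $i\le1$, whence $\Hom(\K[-j],G_a)=0$, a contradiction.
\end{proof}

\section{Curves and monotone correspondences}\label{sec:curves}

In this section $Y$ is a curve of positive genus. We give a criterion for the existence of Kronecker pairs on the product of $Y$ with another variety.

\subsection{Morphisms from the diagonal}
Call an object of $\Db(Y)$ \emph{semistable} if it is $A[i]$, where $A\neq0$ is a semistable vector bundle or a torsion sheaf. Its \emph{phase} is
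\[
\phi(A[i]):=i+\tfrac1\pi\arctan\mu(A)\in(i-\tfrac12,i+\tfrac12],
\]
where $\mu$ is the slope and torsion sheaves have slope $+\infty$. For semistable objects we have $\phi(A^\vee)=-\phi(A)$, and $\Hom(A,A')=0$ if $\phi(A)>\phi(A')$.

For an interval $I\subset\mathbb{R}$, let $\cat{D}_I\subset\Db(Y\times Y)$ be the extension closure of the objects $A\boxtimes B$ with $A,B$ semistable and $\phi(A)+\phi(B)\in I$. For $\km=\sod$, the following lemma recovers the main result of \cite{Ol}, from which we take the idea of filtering box products by slopes.

\begin{lem}\label{lem:diag}
Let $\km\in\Db(Y\times Y)$ satisfy $\Hom(\cat{D}_{>0},\km)=0$. Then every elementary morphism $u\colon\sod\to\km$ is zero.
\end{lem}

\begin{proof}
By the K\"unneth formula, $\Hom(\cat{D}_{>0},\cat{D}_{\le0})=\Hom(\cat{D}_{\ge0},\cat{D}_{<0})=0$. Duality for the diagonal embedding gives $\Hom(\sod,A\boxtimes B)\iso\Hom(A^\vee\otimes\omega_Y[1],B)$. As $\deg\omega_Y\ge0$, we have $\phi(A^\vee\otimes\omega_Y[1])\ge1-\phi(A)$ for semistable $A$, so
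\begin{equation}\label{eq:diag}
\Hom(\sod,\cat{D}_{<1})=0.
\end{equation}
The category $\cat{D}_{>0}$ contains $(A\boxtimes B)[i]$ for all line bundles $A,B$ and all $i\ge1$, as well as all skyscraper sheaves. Hence $\km$ has no cohomology in negative degrees, and $H^0(\km)$ has no nonzero subsheaf of finite length.

Every $P\in\cat{P}$ is a sum of shifts of sheaves $A\boxtimes B$, where each factor is a vector bundle or a torsion sheaf. Filtering these by the Harder--Narasimhan filtrations of the factors, we get distinguished triangles
\[
P^{+}\to P\to P'\to P^{+}[1],\qquad P^{0}\to P'\to P^{-}\to P^{0}[1]
\]
with $P^+\in\cat{D}_{>0}$, $P^-\in\cat{D}_{<0}$ and $P^0=N\oplus T[-1]\in\cat{D}_{\{0\}}$. Here $T$ has finite length, and $N$ is an iterated extension of box products of semistable vector bundles of opposite slopes.

Let $u$ factor through the cone $C$ of a morphism $P_1\to P_0$ of $\cat{P}$. The above orthogonality relations and the $3\times3$ lemma \cite[Prop.\ 1.1.11]{BBD} give triangles
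\[
C^{+}\to C\to C'\to C^{+}[1],\qquad C^{0}\to C'\to C^{-}\to C^{0}[1],
\]
where each $C^{?}$ is the cone of a morphism $P_1^{?}\to P_0^{?}$. Since $C^+\in\cat{D}_{>0}$, the morphism $u$ factors through $C'$. Since $C^-\in\cat{D}_{<1}$, by \eqref{eq:diag} it factors through $C^0$. There are no nonzero morphisms $N_1\to T_0[-1]$ or $T_1[-1]\to N_0$, so
\[
H^0(C^0)=\mathrm{coker}(N_1\to N_0)\oplus\ker(T_1\to T_0).
\]

Restricting subsheaves to general fibres of the two projections shows that $N_0$ and $N_1$ are slope semistable of degree $0$ for the polarization $\{y\}\times Y+Y\times\{y\}$. Thus the image of $N_1$ in $N_0$ has degree $\ge0$, and its saturation has degree $\le0$. Therefore the torsion subsheaf of $H^0(C^0)$ has finite length. As $\sod$ is a torsion sheaf, the image of $H^0(u)$ has finite length, so $H^0(u)=0$. Finally $\Hom(\sod,\km)=\Hom(\sod,H^0(\km))$, whence $u=0$.
\end{proof}

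\subsection{From correspondences to Kronecker pairs}
Let $X$ be a variety. Let $\Gamma\subset Y\times X$ be a smooth connected curve of genus at least $2$ whose projections $q\colon\Gamma\to Y$ and $p\colon\Gamma\to X$ are finite, and let $V$ be a line bundle on $\Gamma$. The functor $\FM{V}=p_*(V\otimes q^*(-))$ is exact and faithful on coherent sheaves. We call $(\Gamma,V)$ a \emph{monotone correspondence} from $Y$ to $X$ if
\[
\Hom(\FM{V}(B_1),\FM{V}(B_2))=0
\]
for all semistable vector bundles $B_1,B_2$ on $Y$ with $\mu(B_1)>\mu(B_2)$.

\begin{prop}\label{prop:mono}
If there is a monotone correspondence from $Y$ to $X$, then there are Kronecker pairs of every width $r\ge1$ on $Y\times X$.
\end{prop}

\begin{proof}
As $q^*$ has finite kernel on $\Pic^0(Y)$, for general $L_0,\dots,L_{r+1}\in\Pic^0(Y)$ the line bundles $S_a:=V\otimes q^*L_a$ are pairwise non-isomorphic. For $a\ne b$ we have $\Hom(S_a,S_b)=0$, and $\Ext^1_\Gamma(S_a,S_b)\ne0$ by Riemann--Roch. Put $S:=S_1\oplus\dots\oplus S_r$ and choose extensions on $\Gamma$
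\[
0\to S_0\to\kk'\to S\to0,\qquad 0\to S\to\kk\to S_{r+1}\to0
\]
whose classes have all their $r$ components nonzero. Then $\Hom(\kk',\kk)=\End(S)=\K^r$. An endomorphism of $\kk'$ or $\kk$ preserves the exact sequence, and is determined by the scalars by which it acts on the $S_a$. These scalars coincide by the choice of the classes, so $\End(\kk')=\End(\kk)=\K$.

For semistable objects $B_1,B_2\in\Db(Y)$ with $\phi(B_1)>\phi(B_2)$ we have
\begin{equation}\label{eq:mono}
\Hom(\FM{\kk'}(B_1),\FM{\kk}(B_2))=0.
\end{equation}
Indeed, both functors send sheaves to sheaves, so we may assume that $B_1$ and $B_2$ are sheaves. Then $B_2$ is a vector bundle. If $B_1$ is torsion, the first sheaf in \eqref{eq:mono} has finite length and the second is pure of dimension one. Otherwise, the two sheaves are filtered by the $\FM{V}(B_1\otimes L_a)$ and the $\FM{V}(B_2\otimes L_b)$ respectively, and monotonicity applies.

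The functor $\Db(Y\times Y)\to\Db(Y\times X)$ with kernel $\sod\boxtimes\kk'$ sends $\sod$ to $\kk'$ and $A\boxtimes B$ to $A\boxtimes\FM{\kk'}(B)$. Its right adjoint $\Psi$ has kernel $\sod\boxtimes\kk''$, where $\kk''$ is the usual kernel of the right adjoint of $\FM{\kk'}$. In particular, $\Psi$ preserves box products. So the adjunction $\Hom(\kk',\kk)\iso\Hom(\sod,\Psi\kk)$ sends elementary morphisms to elementary morphisms. Moreover,
\[
\Hom(A\boxtimes B,\Psi\kk)\iso\Hom(\FM{\kk'}(B),\FM{\kk}(A^\vee)),
\]
so $\Hom(\cat{D}_{>0},\Psi\kk)=0$ by \eqref{eq:mono}. We conclude by Lemma \ref{lem:diag}.
\end{proof}

\section{The existence of monotone correspondences}\label{sec:exist}

Monotonicity involves bundles of all ranks and degrees. In each of the two constructions below we deduce it from finitely many open conditions on $V$. This is what makes the argument work over countable fields.

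\subsection{Two elliptic curves}
Recall from \cite{At} that a semistable bundle of degree $0$ on an elliptic curve is an iterated extension of line bundles of degree $0$.

\begin{prop}\label{prop:ell}
If $Y$ and $X$ are elliptic curves, then there is a monotone correspondence from $Y$ to $X$.
\end{prop}

\begin{proof}
Let $f\colon Y\to\PP^1$ and $g\colon X\to\PP^1$ be the quotients by $-1$, with coordinates chosen so that their branch loci are disjoint. Then $\Gamma:=Y\times_{\PP^1}X$ is a smooth ample divisor of self-intersection $8$ in $Y\times X$, hence a connected curve of genus $5$.

Write $\iota$ for the involution $-1$ of $Y$. Its fixed scheme $D$ is a divisor of degree $4$ in every characteristic. The involution $\sigma:=\iota\times\id$ of $\Gamma$ has fixed scheme $R:=q^*D$. For $V\in\Pic(\Gamma)$, the line bundle $N:=\sHom(\sigma^*V,V)$ is canonically trivial on $R$. Define
\[
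\Lambda:=(q_*\so_\Gamma/\so_Y)(D),\qquad
W:=\ker\big(q_*N\to q_*\so_R/\so_D\big)\otimes\so_Y(D).
\]
Both $q_*\so_\Gamma$ and $q_*N$ have rank $2$ and degree $-4$, and $q_*\so_R/\so_D$ has length $4$. So $\Lambda$ is a line bundle of degree $0$, and $W$ is a bundle of rank $2$ and degree $0$.

\smallskip
\emph{Step 1: a filtration.} Let $B_1,B_2$ be vector bundles on $Y$. Set
\[
U_i:=V\otimes q^*B_i,\qquad H:=\sHom(B_1,B_2),\qquad H':=\sHom(\iota^*B_1,B_2).
\]
The bundle $\kh:=q_*\sHom(p^*p_*U_1,U_2)$ satisfies $H^0(Y,\kh)=\Hom(\FM{V}(B_1),\FM{V}(B_2))$. We claim that it has a filtration with factors
\begin{equation}\label{eq:factors}
H,\qquad H'\otimes W,\qquad H\otimes\Lambda.
\end{equation}
The divisor $Y\times_{\PP^1}Y\subset Y\times Y$ is the sum of the diagonal and the graph of $\iota$, which meet along $D$. By flat base change, $p^*p_*U_1$ is the subsheaf of $U_1\oplus\sigma^*U_1$ consisting of the pairs which agree on $R$. Its dual consists of the pairs in $U_1^\vee(R)\oplus\sigma^*U_1^\vee(R)$ whose restrictions to $R$ add up to zero. Therefore
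\[
\kh=\ker\Big(\big(H(D)\otimes q_*\so_\Gamma\big)\oplus\big(H'(D)\otimes q_*N\big)\longrightarrow H(D)\otimes q_*\so_R\Big),
\]
where $(a,b)\mapsto a|_R+b|_R$ and we use the identification $H'|_D=H|_D$.

The first projection of $\kh$ is surjective, so it induces a surjection $\kh\to H\otimes\Lambda$. The kernel of the latter consists of the pairs with $a\in H(D)$. On this kernel, the second projection has image $H'\otimes W$ and kernel $H$. This proves the claim.

Suppose that $W$ is semistable. If $B_1,B_2$ are semistable and $\mu(B_1)>\mu(B_2)$, then none of the bundles \eqref{eq:factors} has a nonzero section, because $W$ is an extension of line bundles of degree $0$. So it suffices to find $V$ for which $W$ is semistable.

\smallskip
\emph{Step 2: the choice of $V$.} In the five-dimensional variety $\Pic^4(\Gamma)$, choose $V$ outside the theta divisor and outside the image of the morphism
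\[
\Pic^0(X)\times\Pic^1(Y)\times\Gamma\times\Gamma\to\Pic^4(\Gamma),\qquad(\xi,M,z,z')\mapsto p^*\xi\otimes q^*M\otimes\so(z+z').
\]
The bundle $p_*V$ has degree $0$ and no sections. So it is semistable, and it is an extension of two line bundles $\xi_1,\xi_2\in\Pic^0(X)$. The bundles $E_i:=q_*(V\otimes p^*\xi_i^{-1})$ have rank $2$ and degree $0$. By the second condition on $V$ they receive no nonzero map from a line bundle of degree $1$, so they are semistable too. For general $L\in\Pic^0(Y)$ we obtain
\[
\Hom(\xi_i,\FM{V}(L))=H^0(Y,E_i\otimes L)=0\qquad(i=1,2),
\]
and hence $\Hom(\FM{V}(\so_Y),\FM{V}(L))=0$.

Now apply Step 1 to $B_1=\so_Y$ and $B_2=L$. For general $L$ the two outer factors in \eqref{eq:factors} have no cohomology, so $H^0(Y,L\otimes W)=0$. Thus $W$ has no line subbundle of positive degree, and it is semistable.
\end{proof}

\subsection{Curves of genus at least three}

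\begin{prop}\label{prop:high}
Let $Y$ be a curve of genus $h\ge1$, let $X$ be a curve of genus at least $3$, and let $g\colon X\to\PP^1$ be a separable morphism of degree $e$. Then there is a monotone correspondence $(\Gamma,V)$ from $Y$ to $X$ such that $\Gamma\to Y$ has degree $e$.
\end{prop}

We first set up a degeneration. Choose a separable morphism $f\colon Y\to\PP^1$ of degree $s\ge4h+1+e(16h+1)$. We may assume that $f$ and $g$ are unramified over $0$, with fibres $\{y_1,\dots,y_s\}$ and $\{x_1,\dots,x_e\}$. Write $f=f_0/f_1$ and $g=g_0/g_1$, where the $f_i$ are sections of $f^*\so(1)$ and the $g_i$ of $g^*\so(1)$. Consider the flat family of ample divisors
\[
\Gamma_t:=\{f_0g_0=tf_1g_1\}\subset Y\times X\qquad(t\in\Aff^1),
\]
and denote the projections to $Y$ and $X$ by $q$ and $p$.

For $t\ne0$, the curve $\Gamma_t$ is the fibre product of $f$ and $t/g$. So $q$ and $p$ are finite of degrees $e$ and $s$, and
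\begin{equation}\label{eq:period}
q^*f^*\so(1)\iso p^*g^*\so(1)\quad\text{on }\Gamma_t.
\end{equation}
For general $t$ the branch loci of $f$ and $t/g$ are disjoint. Then $\Gamma_t$ is smooth and connected, and it has genus at least $2$ by adjunction. The curve $\Gamma_0$ is nodal, with components $\{y_i\}\times X$ and $Y\times\{x_j\}$.

Fix a line bundle $M$ of degree $4h$ on $Y$. Call a coherent sheaf $\kv$ on $\Gamma_t$ \emph{good} if $\rd p_*\kv$ and $\rd p_*(\kv\otimes q^*M)$ are vector bundles in degree $0$ and
\[
\dim\Hom\big(p_*\kv,p_*(\kv\otimes q^*M)\big)\le h^0(M).
\]
By base change and semicontinuity, this is an open condition in flat families.

\begin{lem}\label{lem:good}
For general $t$, there are good line bundles of every degree on $\Gamma_t$.
\end{lem}

\begin{proof}
Goodness is preserved under tensoring with $p^*\Pic(X)$. So it suffices to realize each residue class of the Euler characteristic modulo $s$.

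\smallskip
\emph{Step 1: a sheaf on $\Gamma_0$.} Partition $\{1,\dots,s\}$ into sets $I_0,I_1,\dots,I_e$ with $|I_0|=4h+1$ and $|I_j|>16h$ for $j\ge1$. Put $J_j:=I_0\cup I_j$. Fix a line bundle $W$ of degree $6h$ on $Y$. It is globally generated, and its sections take arbitrary values at the points $y_i$ with $i\in I_0$. Choose general line bundles $V_1,\dots,V_s$ on $X$, of arbitrarily prescribed degrees in $\{0,1\}$. As $X$ has genus at least $3$,
\begin{equation}\label{eq:general}
H^0(X,V_i^{-1}\otimes V_{i'}(x_j))=0\qquad\text{for all $i\ne i'$ and all $j$.}
\end{equation}

Take $\kv_0:=H\otimes\ki_\Sigma$, where $H$ is a sufficiently ample line bundle on $Y\times X$ and $\ki_\Sigma\subset\so_{\Gamma_0}$ is the ideal of a finite set $\Sigma$. This set consists of the nodes $(y_i,x_j)$ with $i\notin J_j$, together with some smooth points. Then $\kv_0$ is the direct image of a line bundle on the partial normalization of $\Gamma_0$ at those nodes. We choose the smooth points so that this line bundle restricts to $V_i$ on $\{y_i\}\times X$ and to $W$ on $Y\times\{x_j\}$. This is possible because very ample line bundles have reduced divisors avoiding any given finite set. We get an exact sequence
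\[
0\to\kv_0\to\bigoplus_{i=1}^sV_i\oplus\bigoplus_{j=1}^eW\to\bigoplus_{j=1}^e\bigoplus_{i\in J_j}\so_{(y_i,x_j)}\to0,
\]
whose last map takes differences of values under certain identifications $V_i|_{x_j}\iso W|_{y_i}$. As the degrees of the $V_i$ vary, $\chi(\kv_0)$ takes all values modulo $s$.

The sheaf $\bigoplus V_i$ surjects onto the last term, $H^1(W)=0$, and a section of $W$ is determined by its values at the $y_i$ with $i\in J_j$. Hence $\rd p_*\kv_0$ is the vector bundle
\[
A=\Big\{(v_i)\in\bigoplus V_i\ :\ (v_i(x_j))_{i\in J_j}\text{ comes from $H^0(W)$, for every $j$}\Big\}.
\]
Likewise $\rd p_*(\kv_0\otimes q^*M)$ is a vector bundle $A'$, described in the same way by $V_i\otimes_\K M|_{y_i}$ and $W\otimes M$.

\smallskip
\emph{Step 2: $\kv_0$ is good.} A morphism $w\colon A\to A'$ is a matrix of rational maps $w_{i'i}$ from $V_i$ to $V_{i'}\otimes M|_{y_{i'}}$, regular away from the $x_j$. If $i\in I_j$ with $j\ge1$, then $V_i(-x_j)\subset A$. So $w_{i'i}=0$ for $i'\ne i$ by \eqref{eq:general}, and $w_{ii}$ is constant because $h^0(\so_X(x_j))=1$.

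Now let $i\in I_0$. Near each $x_j$ there is a section of $A$ whose $i$-th coordinate generates $V_i$, and whose other coordinates indexed by $I_0$ are zero. The columns of $w$ not indexed by $I_0$ are regular, so applying $w$ to this section shows that the $i$-th column is regular at $x_j$. Using \eqref{eq:general} again, we conclude that $w$ is diagonal, with constant entries $\lambda_i\in M|_{y_i}$.

Fix $j\ge1$. For each $a\in H^0(W)$ there is $\theta(a)\in H^0(W\otimes M)$ with $\theta(a)(y_i)=\lambda_ia(y_i)$ for all $i\in J_j$. For $a,b\in H^0(W)$, the section $a\theta(b)-b\theta(a)$ of $W^{\otimes2}\otimes M$ vanishes at more than $16h=\deg(W^{\otimes2}\otimes M)$ points, so it is zero. Thus the rational section $\delta_j:=\theta(a)/a$ of $M$ is independent of $a\ne0$. Since $W$ is globally generated, $\delta_j$ is regular and $\delta_j(y_i)=\lambda_i$ for $i\in J_j$.

The sections $\delta_j$ agree at the $4h+1$ points indexed by $I_0$, so they are all equal. Hence $w\mapsto\delta_1$ embeds $\Hom(A,A')$ linearly in $H^0(M)$.

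\smallskip
\emph{Step 3: smoothing.} Let $T$ parametrize a point $t\in\Aff^1$ together with $|\Sigma|$ ordered distinct points of $\Gamma_t$. It is open in a fibre power of our family, so $T\to\Aff^1$ is flat and hence open. The ideal of the disjoint tautological sections, twisted by $H$, is a $T$-flat family of sheaves containing $\kv_0$. Its good members with Euler characteristic $\chi(\kv_0)$ form a nonempty open subset of $T$. This subset meets the fibre over a general $t$, where all members of the family are line bundles.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:high}]
Let $\Gamma:=\Gamma_t$ for general $t$, and fix $y\in Y$. By Lemma \ref{lem:good}, for general $V\in\Pic^0(\Gamma)$ the $s$ line bundles $V\otimes q^*\so(ny)$ with $0\le n<s$ are all good. By \eqref{eq:period}, it follows that for \emph{every} integer $n$ there is a line bundle $L$ of degree $n$ on $Y$ such that $V\otimes q^*L$ is good. Put $\fun{F}:=\FM{V}$. For such an $L$, the injective map
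\begin{equation}\label{eq:full}
\Hom(L,L\otimes M)\longrightarrow\Hom(\fun{F}(L),\fun{F}(L\otimes M))
\end{equation}
is bijective.

Let $B_1,B_2$ be semistable bundles with $\mu(B_1)>\mu(B_2)$, and take $n=\lfloor\mu(B_1)\rfloor-2h$. The semistable bundles $B_1\otimes L^{-1}$ and $B_2^\vee\otimes L\otimes M$ have slope greater than $2h-1$, so they are globally generated. We obtain a surjection $\pi\colon L^{\oplus a}\to B_1$ and an injection $\nu\colon B_2\to(L\otimes M)^{\oplus b}$.

Given $w\colon\fun{F}(B_1)\to\fun{F}(B_2)$, by \eqref{eq:full} we can write $\fun{F}(\nu)\circ w\circ\fun{F}(\pi)=\fun{F}(v)$ for some $v$. As $\fun{F}$ is exact and faithful on sheaves, $v$ kills $\ker\pi$ and has image in $B_2$. So $v$ is induced by an element of $\Hom(B_1,B_2)=0$. Since $\fun{F}(\pi)$ is surjective and $\fun{F}(\nu)$ is injective, $w=0$.
\end{proof}

\section{The proof of the main theorems}\label{sec:proofs}

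\subsection{Algebraically closed fields}\label{subsec:closed}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
By Proposition \ref{prop:kron}, we need a Kronecker pair of width $r$ on $Z$. By Proposition \ref{prop:surf} and symmetry, we may assume that $X_1=Y$ is a curve of positive genus and that, if $X_2$ is also a curve, its genus is at least that of $Y$.

If $X_2$ is a curve of genus $1$, or of genus at least $3$, we combine Proposition \ref{prop:mono} with Proposition \ref{prop:ell} or \ref{prop:high}. If $\dim X_2\ge2$, a general complete intersection curve $X\subset X_2$ of high degree has genus at least $3$. Direct image along a closed embedding is fully faithful on sheaves. So a monotone correspondence from $Y$ to $X$ is also one from $Y$ to $X_2$, and Proposition \ref{prop:mono} applies again.

Finally, let $X_2$ be a curve of genus $2$. Choose a prime $\ell$ invertible in $\K$ and a connected \'etale Galois cover $X\to X_2$ whose group $G$ has order $\ell$. Then $X$ has genus $\ell+1\ge3$. A general pencil of large degree $e$, prime to $\ell$ and invertible in $\K$, gives a separable morphism $X\to\PP^1$. Propositions \ref{prop:high} and \ref{prop:mono} yield a Kronecker pair $(\kk',\kk)$ on $Y\times X$, consisting of vector bundles on a curve $\Gamma$ of degree $e$ over $Y$.

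For $1\neq\gamma\in G$ we have $\gamma(\Gamma)\ne\Gamma$. Otherwise $G$ would act freely on $\Gamma$ over $Y$, and $\ell$ would divide $e$. Let $\pi\colon Y\times X\to Y\times X_2$ be the induced cover. For $\ke,\ke'\in\{\kk,\kk'\}$ we get
\[
\Hom(\pi_*\ke',\pi_*\ke)=\bigoplus_{\gamma\in G}\Hom(\gamma^*\ke',\ke)=\Hom(\ke',\ke).
\]
If $\pi_*u$ is elementary, then so is $\pi^*\pi_*u$, and so is its direct summand $u$. Hence $(\pi_*\kk',\pi_*\kk)$ is a Kronecker pair of width $r$.
\end{proof}

\subsection{Arbitrary fields}\label{subsec:any}

\begin{lem}\label{lem:galois}
Let $\K$ be any field, and assume that neither $X_1$ nor $X_2$ is a point or a curve of genus $0$. For every $r\ge1$ there is a finite Galois extension $\K'/\K$ such that $Z_{\K'}$ carries a Kronecker pair of width $r$ over $\K'$.
\end{lem}

\begin{proof}
Field extension commutes with $\Hom$ and preserves elementary morphisms. So a pair of sheaves is a Kronecker pair if it becomes one over $\overline{\K}$. It is therefore enough to see that the pairs constructed above can be defined over the separable closure $\K^s$.

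The \'etale cover in the genus $2$ case descends to $\K^s$, because $\overline{\K}/\K^s$ is purely inseparable. The other choices entering the definition of $\kk'$ and $\kk$ are the following:
\begin{itemize}
\item complete intersections, and points on them;
\item morphisms to $\PP^1$, which we take from pencils in multiples of a rational point, and coordinates on $\PP^1$;
\item the parameter $t$, the line bundles $V$ and $L_a$, and the extension classes.
\end{itemize}
Each of these, in turn, is only required to lie in a nonempty open subset of a smooth $\K^s$-scheme of finite type, and $\K^s$-points are dense in such a scheme. The degenerate sheaves in Lemma \ref{lem:good} serve only to show that some of these open sets are nonempty, so their field of definition plays no role.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
For a finite Galois extension $\K'/\K$, denote all base change morphisms by $\pi$. We have $\pi^*\pi_*\ke\iso\bigoplus_\sigma\sigma^*\ke$, where $\sigma$ runs through the Galois group. We also use that the bounded derived categories involved are Krull--Schmidt. Clearly (i) implies (ii).

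Assume that (iii) fails. Let $r\ge2$, take $\K'$ as in Lemma \ref{lem:galois}, and apply Proposition \ref{prop:kron} over $\K'$ with $m=n=1$. We get pairwise non-isomorphic kernels $\cone{\alpha}$ of a single functor, indexed by $[\alpha]\in\PP^{r-1}(\K')$. They are indecomposable: a decomposition would separate the two indecomposable cohomology sheaves and give $\cone{\alpha}\iso\cone{0}$.

Since $\FM{\pi_*\ke}\iso\pi_*\circ\FM{\ke}\circ\pi^*$, the objects $\pi_*\cone{\alpha}$ are kernels of a single functor over $\K$. If $\pi_*\cone{\alpha}\iso\pi_*\cone{\alpha'}$, then $\cone{\alpha'}\iso\sigma^*\cone{\alpha}$ for some $\sigma$. So this functor has at least $|\PP^{r-1}(\K')|/[\K':\K]$ kernels. This number is infinite if $\K$ is infinite, and it is at least $|\K'|^{r-2}\ge2^{r-2}$ if $\K$ is finite. Thus (ii) fails, and the last assertion of the theorem holds.

It remains to deduce (i) from (iii), for which we follow \cite[Prop.\ 2.4]{CS2}. Passing to adjoints, we may assume that the condition holds for $X_1$. If $X_1$ is a point, then $\ke\iso\FM{\ke}(\K)$. Otherwise, choose a finite Galois extension with $(X_1)_{\K'}\iso\PP^1_{\K'}$, and let $z_0,z_1$ be homogeneous coordinates. The resolution of the diagonal of $\PP^1$ shows that every $\ke\in\Db(Z_{\K'})$ is the cone of
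\[
z_0\boxtimes\FM{\ke}(z_1)-z_1\boxtimes\FM{\ke}(z_0)\colon\ \so(-1)\boxtimes\FM{\ke}(\so(-1))\longrightarrow\so\boxtimes\FM{\ke}(\so).
\]
Suppose that $\FM{\ke_1}\iso\FM{\ke_2}$ over $\K$. By extension of scalars, $\FM{\pi^*\ke_1}$ and $\FM{\pi^*\ke_2}$ are isomorphic on the full subcategory of the objects $\pi^*A$. Hence they are isomorphic on the full subcategory of direct summands of such objects, which contains $\so$ and $\so(-1)$. Therefore $\pi^*\ke_1\iso\pi^*\ke_2$. Applying $\pi_*$ and the Krull--Schmidt theorem, we obtain $\ke_1\iso\ke_2$.
\end{proof}

\end{document}
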